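\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bg}{\mathbf g}
\newcommand{\bm}{\mathbf m}
\newcommand{\be}{\mathbf e}
\newcommand{\bF}{\mathbf F}
\newcommand{\bL}{\mathbf L}
\newcommand{\bW}{\mathbf W}
\newcommand{\bM}{\mathbf M}
\newcommand{\BR}{\mathbb R}
\newcommand{\BI}{\mathbb I}
\newcommand{\HS}{\mathbb R^N_+}
\newcommand{\CA}{\mathcal A}
\newcommand{\CD}{\mathcal D}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CM}{\mathcal M}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
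\newcommand{\CT}{\mathcal T}
\newcommand{\CX}{\mathcal X}
\newcommand{\sC}{\mathsf C}
\newcommand{\sN}{\mathsf N}
\newcommand{\sS}{\mathsf S}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Compressible viscous flows in arbitrary domains]
{Compressible viscous fluid flows in arbitrary domains: global solutions in critical spaces and the optimal regularity of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the barotropic compressible Navier--Stokes equations with the non-slip condition in the $L_1$ in time maximal regularity framework. Density and momentum are taken in the critical space $B^{N/q}_{q,1}\times B^{N/q-1}_{q,1}$, $N<q<\infty$. The fluid occupies any domain of $\BR^N$, $N\ge2$, whose boundary is uniformly of class $B^{1+(N-1)/q}_{q,1}$. For large $q$ this covers any uniform $C^{1,\nu}$ domain, $\nu>0$, and nothing is assumed about the shape at infinity. We prove local well-posedness for large data. For data that are small in the critical norm and in energy, we prove global existence and convergence to the state of rest. The regularity of the boundary is optimal: as soon as its third index exceeds $1$, there are bounded domains in which arbitrarily small data generate no solution in the critical class.
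\end{abstract}

\maketitle

\section{Introduction}

Let $N\ge2$ and $N<q<\infty$, and let $\Omega$ be a connected open subset of $\BR^N$, bounded or not. This paper is about a viscous barotropic gas which fills $\Omega$ and adheres to its boundary. Its density $\rho$ and velocity $\bu$ satisfy
\begin{equation}\label{ns}
\left\{\begin{aligned}
\pd_t\rho+\dv(\rho\bu)&=0&&\text{in }\Omega\times(0,T),\\
\pd_t(\rho\bu)+\dv(\rho\bu\otimes\bu)-\alpha\Delta\bu-\beta\nabla\dv\bu+\nabla P(\rho)&=0&&\text{in }\Omega\times(0,T),\\
\bu|_{\pd\Omega}=0,\qquad(\rho,\rho\bu)|_{t=0}&=(\rho_0,\bm_0).
\end{aligned}\right.
\end{equation}
The viscosities are constants with $\alpha>0$ and $\alpha+\beta>0$. The pressure $P$ is smooth on $(0,\infty)$, with $P'>0$. We fix a reference density $\rho_*>0$ and put
\begin{gather*}
\theta=\frac Nq,\qquad \sigma=1+\frac{N-1}{q},\qquad
\CM=B^\theta_{q,1}(\Omega),\qquad \CX=B^{\theta-1}_{q,1}(\Omega)^N,\\
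\CH=\CM\times\CX,\qquad
\CD=\{\bu\in B^{\theta+1}_{q,1}(\Omega)^N\mid \bu|_{\pd\Omega}=0\}.
\end{gather*}
These spaces are critical for the scaling of \eqref{ns}. A \emph{solution on} $[0,T]$ is a pair $(\rho,\bu)$ which satisfies \eqref{ns} in the sense of distributions and for which
\begin{equation}\label{class}
U:=(\rho-\rho_*,\rho\bu)\in C([0,T],\CH),\qquad \inf\rho>0,\qquad
\bu\in L_1((0,T),\CD)\cap L_2((0,T),\CM^N).
\end{equation}
The equations then give $\pd_t(\rho\bu)\in L_1((0,T),\CX)$. We write $U_0=(\rho_0-\rho_*,\bm_0)$ and
\[
\CE(t)=\int_\Omega\Bigl(\frac12\rho|\bu|^2+\Pi(\rho)\Bigr)dx,\qquad
\Pi(\rho)=\rho\int_{\rho_*}^\rho\frac{P(r)-P(\rho_*)}{r^2}\,dr\ge0 .
\]
Let $\Delta_k$, $k\ge0$, be the inhomogeneous Littlewood--Paley blocks on $\BR^{N-1}$.

\begin{dfn}\label{dfn:dom}
We call $\Omega$ a \emph{uniform $B^\sigma_{q,1}$ domain} if there are $r_0>0$ and a summable sequence $(c_k)$ with the following property. Each point of $\pd\Omega$ is the origin of an orthogonal coordinate system in which
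\[
\Omega\cap\{|x|<r_0\}=\{x_N>h(x')\}\cap\{|x|<r_0\},\qquad
\|\Delta_kh\|_{L_q(\BR^{N-1})}\le c_k2^{-k\sigma}\quad(k\ge0).
\]
\end{dfn}

For a compact boundary, this just says that $\Omega$ lies locally above the graph of a $B^\sigma_{q,1}$ function. Every uniform $C^{1,\nu}$ domain with $\nu>(N-1)/q$ qualifies, so uniform $C^2$ domains qualify for all $q>N$. Examples are $\BR^N$, the half-space, exterior domains, layers, curved or branching pipes, aperture domains, and complements of infinitely many uniformly separated obstacles of uniform shape.

We prove three theorems.

\begin{thm}\label{thm:local}
Let $\Omega$ be a uniform $B^\sigma_{q,1}$ domain. Let $U_0\in\CH$ and $\inf\rho_0>0$. Then \eqref{ns} has a solution on some interval $[0,T]$, and solutions are unique on any interval. The time $T$ is uniform on a neighbourhood of $U_0$ in $\CH$, and on it the map $U_0\mapsto U\in C([0,T],\CH)$ is continuous. If also $U_0\in L_2(\Omega)$, then, as long as the solution exists,
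\begin{equation}\label{energy}
\CE(t)+\int_0^t\!\!\int_\Omega\bigl(\alpha|\nabla\bu|^2+\beta(\dv\bu)^2\bigr)\,dx\,d\tau=\CE(0).
\end{equation}
\end{thm}

\begin{thm}\label{thm:global}
Let $\Omega$ be a uniform $B^\sigma_{q,1}$ domain. There are $\delta>0$ and $C$, which depend on $\Omega$ only through $r_0$ and $(c_k)$, such that the following holds. If
\[
d_0:=\|U_0\|_\CH+\|U_0\|_{L_2(\Omega)}\le\delta,
\]
then \eqref{ns} has a unique solution on $[0,\infty)$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\Bigl(\|U(t)\|_\CH+\|U(t)\|_{L_2(\Omega)}+\int_t^{t+1}\|\bu\|_\CD\,d\tau\Bigr)
+\|\nabla\bu\|_{L_2(\Omega\times(0,\infty))}\le Cd_0 .
\end{equation}
If $\Omega$ is unbounded, or if $\Omega$ is bounded and $\rho_0$ has mean value $\rho_*$, then
\begin{equation}\label{conv}
\lim_{t\to\infty}\Bigl(\|U(t)\|_\CH+\int_t^{t+1}\|\bu\|_\CD\,d\tau\Bigr)=0 .
\end{equation}
In particular, $\rho(t)\to\rho_*$ uniformly on $\Omega$.
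\end{thm}

Call a boundary point \emph{regular} if, near that point and in some orthogonal coordinates, $\pd\Omega$ is the graph of a $B^\sigma_{q,1}$ function.

\begin{thm}\label{thm:sharp}
Let $\Omega$ be a bounded Lipschitz domain without regular boundary points, and let $\rho_0\equiv\rho_*$.
\begin{enumerate}
\item If $\bm_0$ is a nonzero constant vector, then \eqref{ns} has no solution on any interval $[0,T]$.
\item If $\bm_0\in C_0^\infty(\Omega)^N$ and $\int_\Omega\bm_0\,dx\ne0$, then \eqref{ns} has no solution on $[0,\infty)$.
\end{enumerate}
There are such domains whose boundary is of class $C^{1,(N-1)/q}$, and of class $B^\sigma_{q,r}$ for every $r>1$.
\end{thm}

\begin{remark}
(1) Elements of $\CX$ have no trace, so no compatibility condition is needed.

(2) If $q<2N$, multiplication by $\rho_0^{\pm1}$ is bounded on $\CX$, and it makes no difference whether $\bm_0$ or $\bu_0$ is prescribed. By embedding, data $(\rho_0-\rho_*,\bu_0)\in B^{N/p}_{p,1}\times B^{N/p-1}_{p,1}$ with $1\le p<2N$ are admissible for every $q>\max(p,N)$. The solution is then obtained in the class \eqref{class}; we do not discuss persistence of the smaller exponent $p$. For $q\ge2N$ the problem with prescribed velocity is ill-posed in the whole space \cite{CMZ15,IO}. We prescribe the momentum because rough boundaries call for large $q$.

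(3) For $N=2$, finite energy is a scaling critical condition. For $N\ge3$ it is stronger at low frequencies than the condition of \cite{D00} in $\BR^N$. We claim neither a rate in \eqref{conv} nor integrability of $\|\bu\|_\CD$ over $(0,\infty)$.
\end{remark}

Danchin and Tolksdorf \cite{DT} treated smooth bounded domains for $N-1<q<2N$, locally for large data and globally for small data. Their global theorem rests on the exponential decay of the linearized semigroup. Kuo and Shibata \cite{KS1} proved local well-posedness in the half-space and named general $C^2$ domains as the aim of their program. In \cite{KS2} they reached domains with compact $C^3$ boundary, again locally in time. They left two questions there: non-compact boundaries, where localized $B^s_{q,1}$ norms are hard to sum, and global solutions in exterior domains. Theorems \ref{thm:local} and \ref{thm:global} give the solutions asked for in both cases, for every uniform $C^2$ domain and for much rougher ones.

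Our approach has three ingredients. First, we localize in Sobolev spaces, where $\ell_q$ summation is harmless, and interpolate only afterwards. Second, we obtain $L_1$ maximal regularity for the operator acting on the momentum. This uses only that $\rho_0$ is uniformly continuous and bounded above and below, and it works for all $q>N$. Third, we do without decay estimates for the linearized semigroup, which depend on the geometry at infinity. Near a flat wall the density relaxes at exactly two rates, both positive. From this we deduce that the solution map over a fixed long time $L$ satisfies, for small data,
\begin{equation}\label{LY}
\|U(t+L)\|_\CH\le\tfrac12\|U(t)\|_\CH+C\,\CE(t)^{1/2}.
\end{equation}
As the energy does not increase, \eqref{LY} can be iterated for ever.

Several tools are borrowed. The passage from resolvent bounds to $L_1$ integrability follows \cite{DG,KS1}. The effective velocity goes back to Hoff \cite{Hoff} and Haspot \cite{Ha}. The two relaxation rates belong to the Cosserat spectrum of elasticity \cite{Mi}. Flattening a rough boundary by a regularizing extension is classical \cite{MS}. Inequalities of the shape \eqref{LY} are familiar from ergodic theory \cite{LY}. Our use of conservation laws to exclude solutions is in the spirit of Xin \cite{Xin}.

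\subsection{Problem Reformulation}
We write $(\nabla\bu)_{ik}=\pd_ku_i$ and take divergences of matrices row by row. Let
\[
\sS(A)=\alpha A+\beta(\tr A)\BI,\qquad \CA\bu=-\dv\sS(\nabla\bu)=-\alpha\Delta\bu-\beta\nabla\dv\bu .
\]
For a matrix $E$ with operator norm $|E|\le1/2$, set
\[
J(E)=\det(\BI+E),\quad \sC(E)=J(E)(\BI+E)^{-\top},\quad
\sN(E)A=\sS\bigl(A(\BI+E)^{-1}\bigr)\sC(E)-\sS(A).
\]
Then $\sN$ is smooth and $\sN(0)=0$. Let $\Phi$ be bi-Lipschitz with $\nabla\Phi=Q(\BI+E)$, where $Q$ is a constant orthogonal matrix. For $f\in W^{-1}_q$, we read $J(E)f\circ\Phi$ as the functional $\varphi\mapsto\langle f,\varphi\circ\Phi^{-1}\rangle$. With $\bv=Q^\top\bu\circ\Phi$, a change of variables gives
\begin{equation}\label{change}
\begin{aligned}
(\nabla\bu)\circ\Phi&=Q\,\nabla\bv\,(\BI+E)^{-1}Q^\top,\\
J(E)Q^\top(\dv F)\circ\Phi&=\dv\bigl(Q^\top(F\circ\Phi)Q\,\sC(E)\bigr),\\
J(E)Q^\top(\CA\bu)\circ\Phi&=\CA\bv-\dv(\sN(E)\nabla\bv).
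\end{aligned}
\end{equation}
These formulas serve both to flatten the boundary and to pass to Lagrange coordinates. For the latter, let
\begin{equation}\label{lagr}
X(y,t)=y+\int_0^t\bv\,d\tau,\qquad G=\int_0^t\nabla\bv\,d\tau,\qquad
(\rho,\bu)\circ X=\Bigl(\frac{\rho_0}{J(G)},\bv\Bigr).
\end{equation}
As in \cite{D14}, we keep the conservative form. Then \eqref{ns} becomes
\begin{equation}\label{ns2}
\pd_t(\rho_0\bv)+\CA\bv=\dv\bF(\bv),\qquad \bv|_{\pd\Omega}=0,\qquad \rho_0\bv|_{t=0}=\bm_0,
\end{equation}
where
\[
\bF(\bv)=\sN(G)\nabla\bv-\bigl(P(\rho_0/J(G))-P(\rho_*)\bigr)\sC(G).
\]
The equivalence of the two problems is proved in Lemma \ref{lem:equiv}.

\subsection{Short History}
Local strong solutions were constructed by Nash \cite{Nash} in the whole space, and by Tani \cite{Tani} and Solonnikov \cite{Sol} in domains. Enomoto and Shibata \cite{ES} treated general uniform domains locally in time, in the subcritical $L_p$-$L_q$ class. Global results for small data began with Matsumura and Nishida; see \cite{MN} for the half-space and exterior domains in $\BR^3$. Further results concern the half-space \cite{KK}, layers \cite{Ka}, bounded domains \cite{ES} and exterior domains \cite{S22}. Each of them is tied to one type of geometry. We know of no earlier global theorem for a general unbounded domain, even with smooth data and smooth boundary.

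The critical theory in $\BR^N$ is due to Danchin \cite{D00}. It was extended to $L_q$ based spaces in \cite{CD,CMZ10,Ha,D14,GSY}. The closest results with a boundary are \cite{DT,KS1,KS2}, described above.

\subsection{Notation}
We write $\|\cdot\|_p$ for the $L_p$ norm and often suppress the number of components and the time interval, as in $L_1(\CD)$. The closure of $C_0^\infty$ in $W^1_p$ is $W^1_{p,0}$. Its counterpart $W^{-1}_p=(W^1_{p',0})'$ consists of the distributions $\bg+\dv F$ with $\bg,F\in L_p$. For $\mu\in(0,\pi/2)$, let $\Sigma_\mu=\{\lambda\ne0\mid|\arg\lambda|\le\pi-\mu\}$. Constants may depend on $N,q,\alpha,\beta,P,\rho_*,r_0$ and $(c_k)$.

Besov spaces on $\Omega$ are defined by restriction. We use the following standard facts for uniformly Lipschitz domains; see \cite{BL,Ry,Tr78,Tr02}.
\begin{itemize}
\item[(B1)] $\CM=(L_q,W^1_q)_{\theta,1}$ and $\CX=(W^{-1}_q,L_q)_{\theta,1}$. The norm of $\CD$ is equivalent to $\|\bu\|_\CM+\|\nabla\bu\|_\CM$. Also $\CX=\{\bg+\dv F\mid\bg,F\in\CM\}$, with an equivalent quotient norm.
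\item[(B2)] $\CM$ is an algebra of bounded uniformly continuous functions. Let $\Psi$ be smooth near a compact convex set $V\ni0$, with $\Psi(0)=0$. Then $a\mapsto\Psi(a)$ is Lipschitz in $\CM$ on bounded sets of $V$-valued functions.
\item[(B3)] Let $X:\Omega\to\Omega$ be a bi-Lipschitz bijection with $\nabla X=\BI+G$, $|G|\le1/2$. By (B1), $f\mapsto f\circ X$ is an isomorphism of $\CM$ and $\bm\mapsto J(G)\bm\circ X$ is an isomorphism of $\CX$, with uniform bounds. These maps and their inverses are strongly continuous in $X-\mathrm{id}\in W^1_\infty$, as one checks on the dense subspaces $W^1_q\subset\CM$ and $L_q\subset\CX$.
\item[(B4)] For $2\le p\le q$ and $\eta>0$,
$\|a\|_q\le\eta\|a\|_\CM+C_\eta\|a\|_p$ and $\|\bu\|_{W^1_q}\le\eta\|\bu\|_\CD+C_\eta\|\bu\|_p$.
\item[(B5)] A linear map into a Banach space with $\|Tf\|\le C\|f\|_{A_0}^{1-\theta}\|f\|_{A_1}^{\theta}$ on $A_0\cap A_1$ is bounded on $(A_0,A_1)_{\theta,1}$.
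\end{itemize}
In Sections \ref{sec:2}, \ref{sec:3} and \ref{sec:5}, and in the proof of Theorem \ref{thm:local}, $\Omega$ is a uniform $B^\sigma_{q,1}$ domain.

\section{Spectral Analysis}\label{sec:2}

We consider the Lam\'e operator with a continuous weight $b$ such that
\begin{equation}\label{b}
0<\rho_1\le b\le\rho_2,\qquad |b(x)-b(y)|\le\eps_0\quad\text{for }|x-y|\le\ell_0 .
\end{equation}
This section proves the following two theorems.

\begin{thm}\label{thm:res}
There is $\mu\in(0,\pi/2)$ with the following property. Given $\rho_1,\rho_2$, there is $\eps_0>0$, and given also $\ell_0>0$, there are $\lambda_0\ge1$ and $C$ as follows. Let $b$ satisfy \eqref{b}, $p\in\{q',2,q\}$, $\lambda\in\Sigma_\mu$ and $|\lambda|\ge\lambda_0$. Then $\lambda b+\CA:W^1_{p,0}\to W^{-1}_p$ is an isomorphism, and $\bu=(\lambda b+\CA)^{-1}(\bg+\dv F)$ satisfies
\begin{equation}\label{res}
|\lambda|^{1/2}\|\bu\|_p+\|\nabla\bu\|_p\le C\bigl(|\lambda|^{-1/2}\|\bg\|_p+\|F\|_p\bigr).
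\end{equation}
The inverses for different $p$ agree on the intersections of their domains.
\end{thm}

\begin{thm}\label{thm:reg}
If $\bv\in W^1_{q,0}$ and $\CA\bv\in\CX$, then $\bv\in\CD$ and
$\|\bv\|_\CD\le C(\|\CA\bv\|_\CX+\|\bv\|_{W^1_q})$.
\end{thm}

We begin with the half-space. For $F\in L_2(\HS)$, let $\CG F=\nabla\bv$, where $\bv$ is the Lax--Milgram solution of $\CA\bv=\dv F$ with $\nabla\bv\in L_2$ and zero trace. For scalar $a$, put $Ka=-\tr\CG(a\BI)$. Thus $Ka=-\dv\bv$ when $\CA\bv=\nabla a$.

\begin{lem}\label{lem:half}
\textup{(1)} If $\Omega=\HS$ and $b=1$, the conclusions of Theorem \ref{thm:res} hold for all $\lambda\in\Sigma_\mu$.

\textup{(2)} $\CG$ extends to a bounded operator on $L_q(\HS)$ and on $W^1_q(\HS)$.

\textup{(3)} Let $k_1=(\alpha+\beta)^{-1}$ and $k_2=(2\alpha+\beta)^{-1}$. Then $(K-k_1)(K-k_2)=0$, and $\|e^{-tK}\|\le Ce^{-k_2t}$ for $t\ge0$ on $L_q(\HS)$ and on $W^1_q(\HS)$.
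\end{lem}

\begin{proof}
Parts (1) and (2) are classical. The problem $\lambda\bu+\CA\bu=\bg$ is uniquely solvable in $W^2_p\cap W^1_{p,0}$, with $\|(\lambda\bu,\lambda^{1/2}\nabla\bu,\nabla^2\bu)\|_p\le C\|\bg\|_p$; see \cite{ES}. By dilation this holds for all $\lambda\in\Sigma_\mu$. Duality and complex interpolation give (1) for $|\lambda|=1$, and dilation gives it in general. Letting $\lambda\downarrow0$ gives (2).

For (3), recall that $L_2(\HS)$ is the orthogonal sum of the closure of $\Delta C_0^\infty(\HS)$ and the space of harmonic functions. If $a=\Delta\phi$ with $\phi\in C_0^\infty$, then $\bv=-k_1\nabla\phi$ solves $\CA\bv=\nabla a$. Hence $Ka=k_1a$.

A harmonic $a\in L_2$ has partial Fourier transform $f(\xi')e^{-|\xi'|y_N}$. By density we may assume that $f\in C_0^\infty(\BR^{N-1}\setminus\{0\})$. Then $a=\pd_N\phi$ with $\phi$ harmonic and rapidly decreasing. The field $\bv=-k_2y_N\nabla\phi$ vanishes on the boundary, and $\Delta\bv=-2k_2\nabla a$, $\dv\bv=-k_2a$. So $\CA\bv=\nabla a$ and $Ka=k_2a$.

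The quadratic identity therefore holds on $L_2$, and by density on $L_q$. It gives
\[
e^{-tK}=(k_1-k_2)^{-1}\bigl(e^{-k_1t}(K-k_2)-e^{-k_2t}(K-k_1)\bigr),
\]
and $0<k_2<k_1$.
\end{proof}

We shall handle all charts at once, as a sequence $f=(f_j)$ of functions on $\HS$. Set
\[
\bL=\ell_q(L_q(\HS)),\qquad \bW=\ell_q(W^1_q(\HS)),\qquad \bM=(\bL,\bW)_{\theta,1}.
\]
An operator bounded on $L_q(\HS)$ and $W^1_q(\HS)$ acts termwise on $\bL$ and $\bW$, and hence on $\bM$. This applies to $\CG$ and $e^{-tK}$. Let
\[
\varpi(f,r)=\sup\{\|f(\cdot+z)-f\|_\bL\mid |z|\le r,\ z_N\ge0\},
\]
with the same notation for a single function and the $L_q$ norm. As in the scalar case, mollification shows that the $K$-functional of $(\bL,\bW)$ is equivalent to $r\|f\|_\bL+\varpi(f,r)$ for $r\le1$. So we may use the norm
\[
\|f\|_\bM=\|f\|_\bL+\int_0^1r^{-\theta}\varpi(f,r)\,\frac{dr}r .
\]
Call a sequence $E=(E_j)$ \emph{admissible} if
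\[
\|E\|_\infty:=\sup_j\|E_j\|_\infty<\infty,\qquad
\int_0^1r^{-\theta}\sup_j\varpi(E_j,r)\,\frac{dr}r<\infty .
\]
A Lipschitz function of an admissible sequence is admissible.

\begin{lem}\label{lem:mult}
If $E$ is admissible and $\eta>0$, then
$\|Ef\|_\bM\le(\|E\|_\infty+\eta)\|f\|_\bM+C_{\eta,E}\|f\|_\bL$.
\end{lem}

\begin{proof}
We have $\|f_j\|_\infty\le C\|f_j\|_q^{1-\theta}\|f_j\|_{W^1_q}^\theta$. H\"older's inequality in $j$ and (B5) give $\|f\|_{\ell_q(L_\infty)}\le C\|f\|_\bM$. Therefore
\[
\varpi(Ef,r)\le\|E\|_\infty\varpi(f,r)+C\sup_j\varpi(E_j,r)\,\|f\|_\bM .
\]
Use this for $r\le r_1$, with $r_1$ so small that the last term contributes at most $\eta\|f\|_\bM$. For $r>r_1$ use $\varpi(Ef,r)\le2\|E\|_\infty\|f\|_\bL$.
\end{proof}

\begin{lem}\label{lem:chart}
Let $0<\eps<1/2$. There are countably many balls $B_j$, of radius at most $\eps$ and of bounded overlap, with the following properties.
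\begin{enumerate}
\item There are functions $\chi_j$ supported in $\frac34B_j$ and $\psi_j$ supported in $B_j$, smooth on $\overline\Omega$ uniformly in $j$, such that $\sum\chi_j=1$ on $\overline\Omega$ and $\psi_j=1$ near $\supp\chi_j$.
\item There are bi-Lipschitz maps $\Phi_j$ of $\HS$ onto domains $\Omega_j$ such that $\Omega_j\cap B_j=\Omega\cap B_j$ and $\Phi_j^{-1}(B_j)\subset\{|y|\le2\}$.
\item $\nabla\Phi_j=Q_j(\BI+E_j)$, where $Q_j$ is a constant orthogonal matrix, $E=(E_j)$ is admissible, and $\|E\|_\infty\le\eps$.
\end{enumerate}
All bounds depend on $\Omega$ only through $r_0$ and $(c_k)$.
\end{lem}

\begin{proof}
Take a boundary point and the coordinates of Definition \ref{dfn:dom}. Choose $\zeta\in C_0^\infty(\BR)$ with $\zeta=1$ on $[-2,2]$, and set
\[
\tilde h=\sum_{k\ge0}\tilde h_k,\qquad \tilde h_k(y)=\zeta(2^ky_N)(\Delta_kh)(y').
\]
For $n=0,1$, Bernstein's inequality gives
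\[
\|\nabla^{1+n}\tilde h_k\|_\infty\le Cc_k2^{kn},\qquad
\|\nabla^{1+n}\tilde h_k\|_q\le Cc_k2^{k(n-\theta)} .
\]
So $\nabla\tilde h$ is bounded and has the modulus of continuity $C\sum c_k\min(1,2^kr)$. Moreover
\begin{equation}\label{env}
\varpi(\nabla\tilde h,r)\le C\sum_kc_k2^{-k\theta}\min(1,2^kr).
\end{equation}
The integral of the right side against $r^{-\theta-1}dr$ is at most $C\sum c_k$.

On $y_N=0$ we have $\tilde h=h$ and $\pd_N\tilde h=0$. Hence $\Theta(y)=(y',y_N+\tilde h(y))$ is a $C^1$ diffeomorphism of a strip $0<y_N<r_1$ onto a one-sided neighbourhood of the graph, with uniform bounds. Factor $\nabla\Theta(0)=QR$, where $Q$ is orthogonal and $R$ is upper triangular with positive diagonal. Then $R$ preserves $\HS$. Put
\[
\Phi(y)=Qy+\zeta(|y|/\ell)\bigl(\Theta(R^{-1}y)-Qy\bigr).
\]
If $\ell$ is small, uniformly in the boundary point, then $\|Q^\top\nabla\Phi-\BI\|_\infty\le\eps$. So $\Phi$ is bi-Lipschitz on $\HS$. It equals $\Theta\circ R^{-1}$ for $|y|\le2\ell$, and its image coincides with $\Omega$ in the ball of radius $\ell$. Admissibility follows from \eqref{env}.

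Take balls of radius $\ell$ centred at a maximal $\ell/4$-separated subset of $\pd\Omega$. Add balls of radius $\ell/4$ centred at a maximal $\ell/8$-separated subset of $\{x\in\Omega\mid\operatorname{dist}(x,\pd\Omega)\ge\ell/4\}$. For these, let $\Phi_j$ be the translation sending $(0,\dots,0,1)$ to the centre. The concentric balls of half the radius cover $\overline\Omega$, so the cut-off functions exist.
\end{proof}

For a function $f$ on $\Omega$, define $f^\sharp=((\chi_jf)\circ\Phi_j)_j$. This map is bounded from $L_q$ to $\bL$ and from $W^1_q$ to $\bW$. Its left inverse $(f_j)\mapsto\sum\psi_j\,f_j\circ\Phi_j^{-1}$ is bounded in the opposite directions. By interpolation, both maps are bounded between $\CM$ and $\bM$, and
\begin{equation}\label{retract}
C_\eps^{-1}\|f\|_\CM\le\|f^\sharp\|_\bM\le C_\eps\|f\|_\CM .
\end{equation}
The upper bound also holds with $\nabla\chi_j$ in place of $\chi_j$.

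\begin{proof}[Proof of Theorem \ref{thm:res}]
Give $W^{-1}_p$ the norm
\[
\|f\|_{(\lambda)}=\inf\{|\lambda|^{-1/2}\|\bg\|_p+\|F\|_p\mid f=\bg+\dv F\}.
\]
Use Lemma \ref{lem:chart} with $2\eps\le\ell_0$, and let $\bar b_j$ be a value of $b$ in $B_j$. By \eqref{change}, in the $j$-th chart the operator $\lambda b+\CA$ becomes
\[
\lambda b_j+\CA-\dv(\sN(E_j)\nabla\,\cdot\,),\qquad b_j=J(E_j)\,b\circ\Phi_j\quad\text{on }\Phi_j^{-1}(B_j).
\]
Extend $b_j$ by $\bar b_j$ to the rest of $\HS$. This operator differs from $\lambda\bar b_j+\CA$ by a term whose $\|\cdot\|_{(\lambda)}$ norm is at most $C(\eps_0+\eps)$ times the left side of \eqref{res}. If $\eps_0$ and $\eps$ are small, Lemma \ref{lem:half}(1) and a Neumann series show that it is invertible with the bound \eqref{res}.

Let $f=\bg+\dv F$ and $|\lambda|\ge1$. Solve the $j$-th problem with the transform of
\[
\chi_jf=\chi_j\bg-F\nabla\chi_j+\dv(\chi_jF),
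\]
and transform the solution back to a field $\bu_j$ on $\Omega_j$. Then $Tf=\sum\psi_j\bu_j$ belongs to $W^1_{p,0}$ and satisfies \eqref{res}. Moreover
\[
(\lambda b+\CA)Tf=f-\sum_j\bigl(\dv\sS(\bu_j\otimes\nabla\psi_j)+\sS(\nabla\bu_j)\nabla\psi_j\bigr).
\]
By bounded overlap, the sum has norm at most $C|\lambda|^{-1/2}\|f\|_{(\lambda)}$. For large $|\lambda|$, a second Neumann series gives a right inverse satisfying \eqref{res}. The construction does not depend on $p$, so the right inverses are consistent. Finally, $\lambda b+\CA$ is its own transpose. Surjectivity for $p'$ therefore implies injectivity for $p$.
\end{proof}

The next lemma contains Theorem \ref{thm:reg}. It also compares the response of the domain to a pressure gradient with that of the half-space.

\begin{lem}\label{lem:ell}
There is a constant $C_0$ such that the following holds for all small $\eps$, with the charts of Lemma \ref{lem:chart}. Let $a,F\in\CM$, $\bg\in L_q$ and $\bv\in W^1_{q,0}$ satisfy
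\[
\CA\bv=\nabla a+\dv F+\bg .
\]
Put $\CR=\|F\|_\CM+\|\bg\|_q+\|a\|_q+\|\bv\|_{W^1_q}$. Then $\bv\in\CD$ and
\begin{align}
\|\bv\|_\CD&\le C_\eps(\|a\|_\CM+\CR),\label{ell1}\\
\|(\dv\bv)^\sharp+Ka^\sharp\|_\bM&\le C_0\eps\|a^\sharp\|_\bM+C_\eps\CR .\label{ell2}
\end{align}
\end{lem}

\begin{proof}
Below, $C_0$ denotes constants independent of $\eps$. We have $\CA(\chi_j\bv)=\nabla(\chi_ja)+\dv F_j+\bg_j$, where
\[
F_j=\chi_jF-\sS(\bv\otimes\nabla\chi_j),\qquad
\bg_j=\chi_j\bg-(a\BI+F+\sS(\nabla\bv))\nabla\chi_j .
\]
Let $\bv_j=Q_j^\top(\chi_j\bv)\circ\Phi_j$ and $Z_j=\nabla\bv_j$. By \eqref{change},
\[
\CA\bv_j=\dv\Bigl(\sN(E_j)Z_j+a^\sharp_j\sC(E_j)+Q_j^\top(F_j\circ\Phi_j)Q_j\sC(E_j)\Bigr)+\tilde\bg_j,
\qquad \tilde\bg_j=J(E_j)Q_j^\top\bg_j\circ\Phi_j .
\]
The function $\tilde\bg_j$ is supported in $\{|y|\le2\}$. Let $\tilde F_j$ be $\nabla\Delta^{-1}$ applied to its odd extension. Then $\tilde\bg_j=\dv\tilde F_j$, $\tilde F_j\in L_2$, and $\|\tilde F_j\|_{W^1_q}\le C\|\tilde\bg_j\|_q$. Since $\bv_j$ has compact support and $q>2$, we have $\bv_j\in W^1_{2,0}(\HS)$. The definition of $\CG$ now yields
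\begin{equation}\label{Z}
Z=\CG(a^\sharp\BI)+\CG\bigl(\sN(E)Z+a^\sharp(\sC(E)-\BI)\bigr)+Z',\qquad \|Z'\|_\bM\le C_\eps\CR .
\end{equation}
Here we used \eqref{retract}, Lemma \ref{lem:mult} and $\|\bv\|_\CM\le C\|\bv\|_{W^1_q}$.

The operator $TZ=\CG(\sN(E)Z)$ satisfies
\[
\|TZ\|_\bL\le C_0\eps\|Z\|_\bL,\qquad \|TZ\|_\bM\le C_0\eps\|Z\|_\bM+C_\eps\|Z\|_\bL,
\]
the second bound by Lemma \ref{lem:mult} with $\eta=\eps$. For small $\eps$ it is thus a contraction on $\bL$. It is also a contraction on $\bM$ for the norm $\|\cdot\|_\bM+\Lambda\|\cdot\|_\bL$, if $\Lambda$ is large. So \eqref{Z} has exactly one solution in $\bL$, and that solution lies in $\bM$. Since $\|Z\|_\bL+\|a^\sharp\|_\bL\le C_\eps\CR$, we get from \eqref{Z}
\begin{equation}\label{Z2}
\|Z\|_\bM\le C_0\|a^\sharp\|_\bM+C_\eps\CR,\qquad
\|Z-\CG(a^\sharp\BI)\|_\bM\le C_0\eps\|a^\sharp\|_\bM+C_\eps\CR .
\end{equation}
Finally, \eqref{change} shows that
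\begin{align*}
\nabla\bv&=\sum_j\psi_j\bigl(Q_jZ_j(\BI+E_j)^{-1}Q_j^\top\bigr)\circ\Phi_j^{-1},\\
(\dv\bv)^\sharp_j&=\tr\bigl(Z_j(\BI+E_j)^{-1}\bigr)-(\bv\cdot\nabla\chi_j)\circ\Phi_j .
\end{align*}
With \eqref{Z2} and Lemma \ref{lem:mult}, these identities give \eqref{ell1} and \eqref{ell2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Write $\CA\bv=\bg+\dv F$ as in (B1), and apply \eqref{ell1} with $a=0$ and a fixed $\eps$.
\end{proof}

\section{$L_1$ semigroup}\label{sec:3}

Throughout this section $b$ satisfies \eqref{b}, with $\eps_0$ as in Theorem \ref{thm:res}. Constants depend on $b$ only through $\rho_1,\rho_2,\ell_0$, and they never depend on $T$. We first study
\begin{equation}\label{lame}
\pd_t(b\bv)+\CA\bv=\bg\quad\text{in }\Omega\times(0,T),\qquad \bv|_{\pd\Omega}=0,\qquad b\bv|_{t=0}=\bm_0 .
\end{equation}

\begin{thm}\label{thm:L1}
For $\bm_0\in\CX$ and $\bg\in L_1(\CX)$, problem \eqref{lame} has a unique solution $\bv=\CS_b(\bm_0,\bg)$ with $\bv\in L_1(\CD)$ and $b\bv\in W^1_1(\CX)$. It has the following properties.

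\textup{(1)} There are $\gamma>0$ and $C$ such that
\[
\|e^{-\gamma t}b\bv\|_{L_\infty(\CX)}+\|e^{-\gamma t}\bv\|_{L_2(\CM)}+\|e^{-\gamma t}\bv\|_{L_1(\CD)}
\le C\bigl(\|\bm_0\|_\CX+\|e^{-\gamma t}\bg\|_{L_1(\CX)}\bigr).
\]

\textup{(2)} Suppose also that $\bm_0\in L_2$ and $\bg=\dv F$ with $F\in L_2(L_2)$. Then $\bv$ is the variational solution in $C([0,T],L_2)\cap L_2(W^1_{2,0})$, and
$\|\nabla\bv\|_{L_2(L_2)}\le C(\|\bm_0\|_2+\|F\|_{L_2(L_2)})$.

\textup{(3)} For $T<\infty$, the map $(b,\bm_0,\bg)\mapsto\bv$ is continuous from $L_\infty\times\CX\times L_1(\CX)$ to $L_1(\CD)$.
\end{thm}

\begin{proof}
On $W^{-1}_q$, consider the operator $\CA b^{-1}$ with the dense domain $bW^1_{q,0}$. Its resolvent is $b(\lambda b+\CA)^{-1}$. By \eqref{res},
\[
\|(\lambda b+\CA)^{-1}f\|_{W^k_q}\le C|\lambda|^{-1+(k-i)/2}\|f\|_{W^i_q}\qquad(k=0,1;\ i=-1,0).
\]
Also $\lambda b(\lambda b+\CA)^{-1}=I-\CA(\lambda b+\CA)^{-1}$ is uniformly bounded on $W^{-1}_q$. So $-\CA b^{-1}$ generates an analytic semigroup, which we write as $b\CT(t)$. Here
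\[
\CT(t)=\frac1{2\pi i}\int_\Gamma e^{\lambda t}(\lambda b+\CA)^{-1}d\lambda
\]
along the usual contour. For some $\gamma_0$, and for $n,k\in\{0,1\}$ and $i\in\{-1,0\}$,
\begin{equation}\label{T}
\|\pd_t^n\CT(t)f\|_{W^k_q}\le Ce^{\gamma_0t}t^{-n-(k-i)/2}\|f\|_{W^i_q}.
\end{equation}
We estimate $\CA\CT(t)f$ in $W^{-1}_q$ by \eqref{T} with $(n,k)=(0,1)$. We estimate it in $L_q$ by \eqref{T} with $(n,k)=(1,0)$, since it equals $-b\pd_t\CT(t)f$. Interpolating and using Theorem \ref{thm:reg}, we find for $\gamma=\gamma_0+1$
\begin{equation}\label{T2}
\begin{aligned}
e^{-\gamma t}\|\CT(t)f\|_\CD&\le C\min\bigl(t^{-1+(1-\theta)/2}\|f\|_q,\ t^{-1-\theta/2}\|f\|_{W^{-1}_q}\bigr),\\
e^{-\gamma t}\|\CT(t)f\|_\CM&\le C\min\bigl(t^{-\theta/2}\|f\|_q,\ t^{-(1+\theta)/2}\|f\|_{W^{-1}_q}\bigr).
\end{aligned}
\end{equation}
Split the time integrals at $t^{1/2}=\|f\|_{W^{-1}_q}/\|f\|_q$. As $0<\theta<1$, this gives
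\[
\|e^{-\gamma t}\CT(t)f\|_{L_1((0,\infty),\CD)}+\|e^{-\gamma t}\CT(t)f\|_{L_2((0,\infty),\CM)}
\le C\|f\|_{W^{-1}_q}^{1-\theta}\|f\|_q^\theta .
\]
By (B1) and (B5), the left side is bounded by $C\|f\|_\CX$.

Now put $\bv(t)=\CT(t)\bm_0+\int_0^t\CT(t-\tau)\bg(\tau)\,d\tau$. Minkowski's inequality gives the bounds for $\bv$ in (1). The mild solution $b\bv$ is integrable with values in the domain of $\CA b^{-1}$. Hence it is a strong solution, and it is the only one. The equation shows that $\pd_t(b\bv)\in L_1(\CX)$, and this yields the remaining bound in (1).

The semigroups on $W^{-1}_2$ and $W^{-1}_q$ are consistent, by Theorem \ref{thm:res}. So in the situation of (2), the same Duhamel formula represents the variational solution. Its estimate is the usual energy inequality, because
\begin{equation}\label{coer}
\alpha\|\nabla\bv\|_2^2+\beta\|\dv\bv\|_2^2\ge\min(\alpha,\alpha+\beta)\|\nabla\bv\|_2^2\qquad(\bv\in W^1_{2,0}).
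\end{equation}

For (3), let $f\in L_q$ and $t>0$. By the resolvent identity, $\CT(t)f\in W^1_q$ and $b\pd_t\CT(t)f\in L_q$ depend continuously on $b\in L_\infty$. By Theorem \ref{thm:reg}, so does $\CT(t)f\in\CD$. The first bound in \eqref{T2} allows dominated convergence in $L_1(\CD)$. Density of $L_q$ in $\CX$, the uniform bound (1) and Duhamel's formula complete the proof.
\end{proof}

We now include the pressure. Let $\kappa=\rho_*P'(\rho_*)>0$ and consider
\begin{equation}\label{stokes}
\pd_ta+\dv\bv=f,\qquad \pd_t(b\bv)+\CA\bv+\kappa\nabla a=\dv F,\qquad \bv|_{\pd\Omega}=0 .
\end{equation}
Solutions of \eqref{stokes} need not decay exponentially in an unbounded domain. The next theorem says that they do so up to terms of lower order.

\begin{thm}\label{thm:damp}
Let $c=\kappa k_2/2$ and $f,F\in L_1(\CM)$. Let $(a,\bv)$ solve \eqref{stokes}, with $(a,b\bv)\in W^1_1(\CH)$ and $\bv\in L_1(\CD)$. Then
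\begin{multline}\label{damp}
e^{cT}\|(a,b\bv)(T)\|_\CH\le C\|(a,b\bv)(0)\|_\CH\\
+C\int_0^Te^{ct}\bigl(\|(f,F)\|_\CM+\|a\|_q+\|\bv\|_{W^1_q}\bigr)\,dt .
\end{multline}
\end{thm}

\begin{proof}
Denote the right side of \eqref{damp}, with $C=1$, by $D$. Fix a real $\lambda_1$ for which $R=(\lambda_1+\CA)^{-1}$ exists, by Theorem \ref{thm:res} with weight $1$. Then
\begin{equation}\label{R}
\CA R\nabla a=\nabla a-\lambda_1R\nabla a,\qquad
\|R\nabla a\|_{W^1_q}\le C\|a\|_q,\qquad \|R\nabla a\|_\CD\le C\|a\|_\CM,
\end{equation}
the last bound by Theorem \ref{thm:reg}. The effective velocity $\bw=\bv+\kappa R\nabla a$ satisfies
\begin{gather*}
\pd_t(b\bw)+\CA\bw+(\gamma+c)b\bw=\bg,\\
\bg=\dv F+\kappa bR\nabla(f-\dv\bv)-\kappa\lambda_1R\nabla a+(\gamma+c)b\bw .
\end{gather*}
Since $L_q\subset\CX$, \eqref{R} gives $\int_0^Te^{ct}\|\bg\|_\CX\,dt\le CD$. Applying Theorem \ref{thm:L1}(1) to $e^{(\gamma+c)t}\bw$, we obtain
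\begin{equation}\label{w}
e^{cT}\|b\bw(T)\|_\CX+\int_0^Te^{ct}\|\bw\|_\CD\,dt\le CD .
\end{equation}

The first equation in \eqref{stokes} reads $\pd_ta-\kappa\dv R\nabla a=f-\dv\bw$. Localize it, and apply \eqref{ell2} to the field $R\nabla a$. By \eqref{R}, the result is
\[
\pd_ta^\sharp+\kappa Ka^\sharp=e,\qquad
\|e\|_\bM\le C_0\kappa\eps\|a^\sharp\|_\bM+C_\eps\bigl(\|f\|_\CM+\|\bw\|_\CD+\|a\|_q\bigr).
\]
By Lemma \ref{lem:half}(3), $\|e^{-t\kappa K}\|\le Ce^{-2ct}$ on $\bM$, with $C$ independent of $\eps$. Duhamel's formula gives
\[
e^{cT}\|a^\sharp(T)\|_\bM+\int_0^Te^{ct}\|a^\sharp\|_\bM\,dt
\le C\|a^\sharp(0)\|_\bM+C\int_0^Te^{ct}\|e\|_\bM\,dt .
\]
Fix $\eps$ so small that the term containing $\eps\|a^\sharp\|_\bM$ is absorbed. Then \eqref{retract} and \eqref{w} yield $e^{cT}\|a(T)\|_\CM\le CD$. Since $b\bv=b\bw-\kappa bR\nabla a$, estimate \eqref{damp} follows from \eqref{R} and \eqref{w}.
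\end{proof}

\section{A proof of Theorem \ref{thm:local}}\label{sec:4}

By a solution of \eqref{ns2} we mean one with $\bv\in L_1(\CD)\cap L_2(\CM)$ and $\rho_0\bv\in W^1_1(\CX)$. The following lemma holds in any uniformly Lipschitz domain.

\begin{lem}\label{lem:equiv}
There are $\omega_0>0$ and $C$, independent of $T$, with the following property. The formulas \eqref{lagr} turn every solution of \eqref{ns2} with $\|\bv\|_{L_1(\CD)}\le\omega_0$ into a solution of \eqref{ns}. Every solution of \eqref{ns} with $\|\bu\|_{L_1(\CD)}\le\omega_0/C$ arises in this way. At each time, the following norms are comparable with constant $C$: those of $\bu$ and $\bv$ in $\CM$ and in $\CD$, those of $\rho-\rho_*$ and $\rho_0/J(G)-\rho_*$ in $\CM$, and those of $\rho\bu$ and $\rho_0\bv$ in $\CX$.
\end{lem}

\begin{proof}
Elements of $\CD$, extended by zero, are Lipschitz on $\BR^N$. Given $\bv$, we have $|G|\le1/2$ if $\omega_0$ is small. So $X(\cdot,t)$ is a bi-Lipschitz bijection of $\BR^N$ which fixes every point outside $\Omega$. It therefore maps $\Omega$ onto $\Omega$.

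Given $\bu$, let $X$ be its flow and $\bv=\bu\circ X$. The matrix $G=\nabla X-\BI$ solves $\pd_tG=(\nabla\bu\circ X)(\BI+G)$. By (B2), (B3) and Gronwall's inequality, $\|\pd_tG\|_{L_1(\CM)}\le C\|\bu\|_{L_1(\CD)}$.

In both directions, the comparison of norms and the continuity in time follow from (B2) and (B3). It remains to transform the equations. A test function composed with $X^{\pm1}$ has compact support, is Lipschitz in space, and has its time derivative in $L_2(L_\infty)$. Such functions are allowed in the weak formulations, by mollification, because the momentum lies in $L_2(L_\infty)$ and all fluxes lie in $L_1(L_\infty)$. The continuity equation thus becomes $\pd_t(J(G)\rho\circ X)=0$. By \eqref{change}, the momentum equation becomes \eqref{ns2}. In particular, $\pd_t(\rho_0\bv)\in L_1(\CX)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{Existence.} The function $\rho_0$ is uniformly continuous. So $b=\rho_0$ satisfies \eqref{b} for suitable $\rho_1,\rho_2,\ell_0$, and the same constants serve for all nearby densities. Let $T\le1$, $\omega\le\omega_0$ and $\|\bv_i\|_{L_1(\CD)}\le\omega$ for $i=1,2$. The corresponding matrices satisfy
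\[
\|G_i\|_{L_\infty(\CM)}\le C\omega,\qquad \|G_1-G_2\|_{L_\infty(\CM)}\le C\|\bv_1-\bv_2\|_{L_1(\CD)} .
\]
By (B2),
\begin{equation}\label{F}
\begin{aligned}
\|\bF(\bv_1)-\bF(\bv_2)\|_{L_1(\CM)}&\le C(\omega+T)\|\bv_1-\bv_2\|_{L_1(\CD)},\\
\|\bF(0)\|_{L_1(\CM)}&\le CT\|\rho_0-\rho_*\|_\CM .
\end{aligned}
\end{equation}
Define $\Psi(\bv)=\CS_{\rho_0}(\bm_0,\dv\bF(\bv))$. By Theorem \ref{thm:L1} and \eqref{F}, $\Psi$ has Lipschitz constant at most $1/2$ on the ball of radius $\omega$ in $L_1(\CD)$, once $\omega$ and $T$ are small. Fix $\omega$. Since $\|\Psi(0)\|_{L_1((0,T),\CD)}\to0$ as $T\to0$, we can choose $T$ so that this norm is less than $\omega/2$. Then $\Psi$ has a unique fixed point in the ball, and Lemma \ref{lem:equiv} gives a solution of \eqref{ns}.

The fixed point has norm at most $2\|\Psi(0)\|_{L_1(\CD)}\le C\|U_0\|_\CH$. For small data, all constants above are uniform, and $T$ need not be decreased to make $\Psi(0)$ small. So there are $\delta_1,T_1,C_1>0$ such that, if $\|U_0\|_\CH\le\delta_1$, the solution exists on $[0,T_1]$ and
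\begin{equation}\label{small}
\sup_{0\le t\le T_1}\|U(t)\|_\CH+\|\bu\|_{L_1((0,T_1),\CD)}\le C_1\|U_0\|_\CH .
\end{equation}

\emph{Uniqueness and continuity.} Consider two solutions that agree at some time. On a short interval after that time, Lemma \ref{lem:equiv} turns both into fixed points of the same contraction. Hence they agree there, and by continuation everywhere.

By Theorem \ref{thm:L1}(3) and (B2), $\Psi(\bv)$ depends continuously on $U_0$ for each $\bv$. So the same $\omega$ and $T$ work near $U_0$, and the fixed point depends continuously on $U_0$. By \eqref{ns2}, so does $(\rho_0/J(G)-\rho_*,\rho_0\bv)\in C([0,T],\CH)$. Then (B3) gives the continuity of $U$.

\emph{Energy.} Let $U_0\in L_2$. In the ball we have
\[
|\bF(\bv)|\le C\bigl(\omega|\nabla\bv|+|G|+|\rho_0-\rho_*|\bigr),\qquad
\|G\|_{L_2(L_2)}\le T\|\nabla\bv\|_{L_2(L_2)} .
\]
Theorem \ref{thm:L1}(2) therefore gives
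\[
\|\nabla\Psi(\bv)\|_{L_2(L_2)}\le C\|U_0\|_2+C(\omega+T)\|\nabla\bv\|_{L_2(L_2)} .
\]
We may assume that $\omega$ and $T$ were chosen with $C(\omega+T)\le1/2$. Then the gradients of the iterates $\Psi^n(0)$ are bounded in $L_2(L_2)$. Hence $\nabla\bv$ and $\bF(\bv)$ belong to $L_2(L_2)$, and $\bv$ is a variational solution of \eqref{ns2}.

Test \eqref{ns2} with $\bv$. Since $\sC(G):\nabla\bv=\pd_tJ(G)$, we obtain
\[
\frac{d}{dt}\int_\Omega\frac{\rho_0|\bv|^2}2\,dy+\int_\Omega\sS(\nabla\bu):\nabla\bu\,dx
=\int_\Omega\bigl(P(\rho_0/J)-P(\rho_*)\bigr)\pd_tJ\,dy .
\]
The right side equals $-\frac d{dt}\int_\Omega J\,\Pi(\rho_0/J)\,dy$, because $\rho\Pi'-\Pi=P-P(\rho_*)$. This proves \eqref{energy} on $[0,T]$. On a compact interval of existence, the values of $U$ form a compact subset of $\CH$, on which $T$ can be taken uniform. So \eqref{energy} holds on the whole interval.
\end{proof}

\section{A proof of Theorem \ref{thm:global}}\label{sec:5}

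The only fact we need about the global shape of $\Omega$ is that it is connected. It enters through the following lemma, which is used only for \eqref{conv}.

\begin{lem}\label{lem:chain}
Let $\pi_k\in L_2\cap L_q$ be bounded in $L_2(\Omega)$, and let $\nabla\pi_k\to0$ in $W^{-1}_q(\Omega)$. If $\Omega$ is unbounded, then $\pi_k\to0$ in $L_q$. If $\Omega$ is bounded, then $\pi_k$ minus its mean value tends to $0$ in $L_q$.
\end{lem}

\begin{proof}
Fix a small $\eps$ in Lemma \ref{lem:chart}, and let $O_j=\Omega\cap B_j$. Each $O_j$ is a ball, or the part of a ball above a graph through its centre with Lipschitz constant $O(\eps)$. So it is star-shaped with respect to a ball of comparable radius. Let $\langle\pi\rangle_j$ be the mean of $\pi$ over $O_j$, and let $d=\|\nabla\pi\|_{W^{-1}_q}$. The Bogovski\u\i\ estimate \cite[Section III.3]{Ga}, duality and bounded overlap give
\begin{equation}\label{necas}
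\sum_j\|\pi-\langle\pi\rangle_j\|_{L_q(O_j)}^q\le Cd^q .
\end{equation}
Join $i$ and $j$ by an edge if $\Omega\cap\frac34B_i\cap\frac34B_j\neq\emptyset$. Then $|O_i\cap O_j|$ is bounded below, so $|\langle\pi\rangle_i-\langle\pi\rangle_j|\le Cd$. The resulting graph is connected, because $\Omega$ is. If $\Omega$ is bounded, the graph is finite and the claim follows.

If $\Omega$ is unbounded, the graph is infinite. For every $n$, each $j$ then has $n$ distinct indices within graph distance $n$. Since $\sum_i|\langle\pi\rangle_i|^2\le C\|\pi\|_2^2$, the mean at one of them is at most $Cn^{-1/2}\|\pi\|_2$ in absolute value. Hence
\[
\sup_j|\langle\pi\rangle_j|\le Cnd+Cn^{-1/2}\|\pi\|_2 .
\]
So the means of $\pi_k$ tend to $0$ in $\ell_\infty$. They are bounded in $\ell_2$ and $q>2$, so they tend to $0$ in $\ell_q$. Now use \eqref{necas}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
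\emph{Step 1: one long time step.} Let $L\ge1$. Applying \eqref{small} finitely many times, we find $\delta_L$ and $C_L$ such that, if $\|U_0\|_\CH\le\delta_L$, the solution exists on $[0,L]$ and
\begin{equation}\label{window}
\sup_{0\le t\le L}\|U(t)\|_\CH+\|\bu\|_{L_1((0,L),\CD)}\le C_L\|U_0\|_\CH .
\end{equation}
Decrease $\delta_L$ so that three things hold: $\rho_*/2\le\rho\le2\rho_*$; the weight $b=\rho_0$ satisfies \eqref{b} with $(\rho_1,\rho_2,\ell_0)=(\rho_*/2,2\rho_*,1)$; and Lemma \ref{lem:equiv} applies on the whole of $[0,L]$.

Put $a=\rho_0/(\rho_*J(G))-1$. Then $(a,\bv)$ solves \eqref{stokes} with
\[
f=\dv\bv-(1+a)\tr\bigl(\nabla\bv(\BI+G)^{-1}\bigr),\qquad F=\bF(\bv)+\kappa a\BI .
\]
Both expressions are at least quadratic in $(a,G,\nabla\bv)$, and affine in $\nabla\bv$. By (B2) and \eqref{window}, $\|(f,F)\|_{L_1(\CM)}\le C_L'\|U_0\|_\CH^2$. Theorem \ref{thm:damp} and Lemma \ref{lem:equiv} give
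\[
\|U(L)\|_\CH\le C_*\bigl(e^{-cL}\|U_0\|_\CH+C_L'\|U_0\|_\CH^2+Y\bigr),\qquad
Y=\int_0^L\bigl(\|a\|_q+\|\bv\|_{W^1_q}\bigr)dt .
\]
The constant $C_*$ does not depend on $L$. We now fix $L$ with $C_*e^{-cL}\le1/8$, and then decrease $\delta_L$ so that $C_*C_L'\delta_L\le1/8$. Thus
\begin{equation}\label{step}
\|U(L)\|_\CH\le\tfrac14\|U_0\|_\CH+C_*Y .
\end{equation}

\emph{Step 2: global existence.} On $[\rho_*/2,2\rho_*]$, the function $\Pi(\rho)$ is comparable to $(\rho-\rho_*)^2$. By \eqref{energy}, $\|(a,\bv)(t)\|_2\le C\CE(0)^{1/2}$ on $[0,L]$. Use (B4) with $p=2$ and small $\eta$, together with \eqref{window}. This gives
\[
C_*Y\le\tfrac14\|U_0\|_\CH+C_2\CE(0)^{1/2},
\]
and \eqref{LY} follows. The energy does not increase, so by induction
\[
\|U(kL)\|_\CH\le2^{-k}\|U_0\|_\CH+2C_2\CE(0)^{1/2}\qquad(k=0,1,2,\dots),
\]
provided that the right side never exceeds $\delta_L$. This is the case if $\delta$ is small, since $\CE(0)^{1/2}\le Cd_0$. So the solution is global, and \eqref{bound} follows from \eqref{window}, \eqref{energy} and \eqref{coer}.

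\emph{Step 3: convergence.} Let $a_k,\bv_k,G_k,Y_k$ be the quantities of Step 1 for the interval $[kL,(k+1)L]$, with Lagrange coordinates restarted at time $kL$. We show that $Y_k\to0$. Then \eqref{step} gives $\|U(kL)\|_\CH\to0$, and \eqref{window} gives \eqref{conv}.

Choose $p\in(2,q]$ so close to $2$ that $\vartheta=N(1/2-1/p)<1$. For the zero extension of $\bu$ we have $\|\bu\|_p\le C\|\bu\|_2^{1-\vartheta}\|\nabla\bu\|_2^\vartheta$. So \eqref{bound} implies $\|\bv_k\|_{L_1(L_p)}\to0$. Since $\bv_k$ is bounded in $L_1(\CD)$, (B4) shows that
\[
y_k:=\|\bv_k\|_{L_1(W^1_q)}\to0 .
\]
Let $\rho_k=\rho(\cdot,kL)$ and $\pi_k=P(\rho_k)-P(\rho_*)$. We have $\|G_k\|_q\le Cy_k$, and therefore
\[
Y_k\le C(\|\rho_k-\rho_*\|_q+y_k).
\]
Equation \eqref{ns2} can be written as
\[
\nabla\pi_k=-\pd_t(\rho_k\bv_k)-\CA\bv_k+\dv F_k,\qquad |F_k|\le C(|\nabla\bv_k|+|G_k|).
\]
The left side does not depend on time. Integrating against a function in $C_0^\infty(0,L)$ of integral $1$, we get $\|\nabla\pi_k\|_{W^{-1}_q}\le Cy_k\to0$. Also $\pi_k$ is bounded in $L_2$.

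If $\Omega$ is unbounded, Lemma \ref{lem:chain} and $P'>0$ give $\|\rho_k-\rho_*\|_q\to0$. If $\Omega$ is bounded, they give constants $r_k$ with $\|\rho_k-r_k\|_q\to0$, and conservation of mass forces $r_k\to\rho_*$. In both cases $Y_k\to0$.
\end{proof}

\section{A proof of Theorem \ref{thm:sharp}}\label{sec:6}

The boundary is a level set of the velocity. Wherever the wall shear is nonzero, it must therefore be as smooth as the velocity allows.

\begin{lem}\label{lem:level}
Let $\Omega$ be a bounded Lipschitz domain. Let $w\in B^{\theta+1}_{q,1}(\Omega)$ vanish on $\pd\Omega$, and let $x_0\in\pd\Omega$. In any smooth local coordinates with $\pd_Nw(x_0)\ne0$, the boundary near $x_0$ is the graph $x_N=h(x')$ of a $B^\sigma_{q,1}$ function.
\end{lem}

\begin{proof}
Extend $w$ to an element of $B^{\theta+1}_{q,1}(\BR^N)\subset C^1$. Near $x_0$ its zero set is a $C^1$ graph $x_N=h(x')$. This graph contains the topological hypersurface $\pd\Omega$, so the two coincide near $x_0$, by invariance of domain. We have
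\[
\nabla h(x')=g(x',h(x')),\qquad g=-\nabla'w/\pd_Nw .
\]
By (B2), $g$ agrees near $x_0$ with an element of $B^\theta_{q,1}(\BR^N)$. This space is preserved by the bi-Lipschitz map $x\mapsto(x',x_N+h(x'))$, where $h$ has been extended to a Lipschitz function. Since $\theta>1/q$, the trace theorem gives $\nabla h\in B^{\theta-1/q}_{q,1}=B^{\sigma-1}_{q,1}$ locally.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $(\rho,\bu)$ be a solution on $[0,T]$, with data as in (1) or (2). There is no regular point, so Lemma \ref{lem:level} shows that $\nabla\bu(t)=0$ on $\pd\Omega$ for almost every $t$. Apply Lemma \ref{lem:equiv} on successive short intervals. On $\pd\Omega$ we have $X=\mathrm{id}$ and $G=0$, so $\rho=\rho_*$ there for all $t$.

Extend $\rho$ by $\rho_*$ and $\bu$ by $0$ to $\BR^N$. Since $1/q<\theta<1$, extension by zero is bounded on the elements of $\CM$ with zero trace, and it is bounded on $\CX$; see \cite{Tr78,Tr02}. So the extended pair belongs to the class \eqref{class} over $\BR^N$.

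It also solves the equations in $\BR^N$. Indeed, the fluxes
\[
\rho\bu\qquad\text{and}\qquad\rho\bu\otimes\bu-\sS(\nabla\bu)+(P(\rho)-P(\rho_*))\BI
\]
belong to $L_1((0,T),C(\overline\Omega))$ and vanish on $\pd\Omega$. Cut off a test function at distance $\eta$ from $\pd\Omega$. The gradient of the cut-off is bounded in $L_1(\Omega)$ and supported where the fluxes tend to $0$. So its contribution vanishes as $\eta\to0$.

Let $M=\rho_*|\Omega|$. Test functions equal to $1$ or to $x_i$ on $\overline\Omega$ now give
\begin{equation}\label{cons}
\int_\Omega\rho\,dx=M,\qquad \int_\Omega\rho\bu\,dx=\int_\Omega\bm_0\,dx,\qquad
\frac d{dt}\int_\Omega\rho x\,dx=\int_\Omega\bm_0\,dx .
\end{equation}
The centre of mass stays in the convex hull of $\Omega$. Hence $T\,|\int_\Omega\bm_0\,dx|\le M\operatorname{diam}\Omega$, which proves (2).

For (1), write $\bm_0=\rho_*\be$ with $\be\ne0$. By \eqref{cons} and the Cauchy--Schwarz inequality,
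\[
\CE(t)\ge\frac1{2M}\Bigl|\int_\Omega\rho\bu\,dx\Bigr|^2=\frac12M|\be|^2=\CE(0).
\]
Theorem \ref{thm:local}, applied in $\BR^N$, shows that the extended pair satisfies \eqref{energy}. By \eqref{coer} we get $\nabla\bu=0$, and so $\bu=0$. This contradicts \eqref{cons}.

It remains to give an example. Let
\[
W(s)=\sum_{k\ge1}k^{-1}2^{-k\sigma}\cos(2^ks),\qquad
\Omega=\{r\xi\mid \xi\in S^{N-1},\ 0\le r<2+W(\xi_1)\}.
\]
Since $1<\sigma<2$, the function $W(\xi_1)$ belongs to $B^\sigma_{\infty,r}(S^{N-1})$ for every $r>1$. So $\pd\Omega$ is of class $C^{1,\sigma-1}$ and of class $B^\sigma_{q,r}$ for every $r>1$. Away from the two poles, $\xi_1$ can be used as a local coordinate. After multiplication by any nonzero cut-off, the $k$-th dyadic block of the lacunary series has $L_q$ norm comparable to $k^{-1}2^{-k\sigma}$ for large $k$. Thus $W(\xi_1)$ belongs to $B^\sigma_{q,1}$ on no open subset of the sphere.

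Suppose that some boundary point were regular. Construct the map $\Theta$ there as in the proof of Lemma \ref{lem:chart}, and let $w$ be the last component of $\Theta^{-1}$, multiplied by a cut-off. By \eqref{env} and the bi-Lipschitz invariance of $B^\theta_{q,1}$, we have $w\in B^{\theta+1}_{q,1}(\Omega)$. It vanishes on $\pd\Omega$, and its gradient at the point is a nonzero normal vector. The radial direction is transversal to $\pd\Omega$. Lemma \ref{lem:level} in polar coordinates would then put $W(\xi_1)$ in $B^\sigma_{q,1}$ locally, which is false.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BL} J. Bergh and J. L\"ofstr\"om, \emph{Interpolation Spaces}, Springer, 1976.

\bibitem{CD} F. Charve and R. Danchin, A global existence result for the compressible Navier--Stokes equations in the critical $L^p$ framework, Arch. Ration. Mech. Anal. 198 (2010), 233--271.

\bibitem{CMZ10} Q. Chen, C. Miao and Z. Zhang, Global well-posedness for compressible Navier--Stokes equations with highly oscillating initial velocity, Comm. Pure Appl. Math. 63 (2010), 1173--1224.

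\bibitem{CMZ15} Q. Chen, C. Miao and Z. Zhang, On the ill-posedness of the compressible Navier--Stokes equations in the critical Besov spaces, Rev. Mat. Iberoam. 31 (2015), 1375--1402.

\bibitem{DG} G. Da Prato and P. Grisvard, Sommes d'op\'erateurs lin\'eaires et \'equations diff\'erentielles op\'erationnelles, J. Math. Pures Appl. 54 (1975), 305--387.

\bibitem{D00} R. Danchin, Global existence in critical spaces for compressible Navier--Stokes equations, Invent. Math. 141 (2000), 579--614.

\bibitem{D14} R. Danchin, A Lagrangian approach for the compressible Navier--Stokes equations, Ann. Inst. Fourier 64 (2014), 753--791.

\bibitem{DT} R. Danchin and P. Tolksdorf, Critical regularity issues for the compressible Navier--Stokes system in bounded domains, Math. Ann. 387 (2023); arXiv:2201.03823.

\bibitem{ES} Y. Enomoto and Y. Shibata, On the $\mathcal R$-sectoriality and the initial boundary value problem for the viscous compressible fluid flow, Funkcial. Ekvac. 56 (2013), 441--505.

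\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{GSY} Z. Guo, Z. Song and M. Yang, Global well-posedness for the 3D compressible Navier--Stokes equations in optimal Besov space, arXiv:2509.17005.

\bibitem{Ha} B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, Arch. Ration. Mech. Anal. 202 (2011), 427--460.

\bibitem{Hoff} D. Hoff, Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data, J. Differential Equations 120 (1995), 215--254.

\bibitem{IO} T. Iwabuchi and T. Ogawa, Ill-posedness for the compressible Navier--Stokes equations under barotropic condition in limiting Besov spaces, J. Math. Soc. Japan 74 (2022).

\bibitem{Ka} Y. Kagei, Large time behavior of solutions to the compressible Navier--Stokes equation in an infinite layer, Hiroshima Math. J. 38 (2008), 95--124.

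\bibitem{KK} Y. Kagei and T. Kobayashi, Asymptotic behavior of solutions of the compressible Navier--Stokes equations on the half space, Arch. Ration. Mech. Anal. 177 (2005), 231--330.

\bibitem{KS1} J.-C. Kuo and Y. Shibata, $L_1$ approach to the compressible viscous fluid flows in the half-space, arXiv:2311.12331.

\bibitem{KS2} J.-C. Kuo and Y. Shibata, $L_1$ approach to the compressible viscous fluid flows in general domains, arXiv:2407.12252.

\bibitem{LY} A. Lasota and J. A. Yorke, On the existence of invariant measures for piecewise monotonic transformations, Trans. Amer. Math. Soc. 186 (1973), 481--488.

\bibitem{MN} A. Matsumura and T. Nishida, Initial boundary value problems for the equations of motion of compressible viscous and heat-conductive fluids, Comm. Math. Phys. 89 (1983), 445--464.

\bibitem{MS} V. Maz'ya and T. Shaposhnikova, \emph{Theory of Sobolev Multipliers}, Springer, 2009.

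\bibitem{Mi} S. G. Mikhlin, The spectrum of a family of operators in the theory of elasticity, Russian Math. Surveys 28 (1973), no. 3, 45--88.

\bibitem{Nash} J. Nash, Le probl\`eme de Cauchy pour les \'equations diff\'erentielles d'un fluide g\'en\'eral, Bull. Soc. Math. France 90 (1962), 487--497.

\bibitem{Ry} V. S. Rychkov, On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains, J. London Math. Soc. 60 (1999), 237--257.

\bibitem{S22} Y. Shibata, New thought on Matsumura--Nishida theory in the $L_p$-$L_q$ maximal regularity framework, J. Math. Fluid Mech. 24 (2022); arXiv:2107.11944.

\bibitem{Sol} V. A. Solonnikov, Solvability of the initial-boundary-value problem for the equations of motion of a viscous compressible fluid, J. Soviet Math. 14 (1980), 1120--1133.

\bibitem{Tani} A. Tani, On the first initial-boundary value problem of compressible viscous fluid motion, Publ. Res. Inst. Math. Sci. 13 (1977), 193--253.

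\bibitem{Tr78} H. Triebel, \emph{Interpolation Theory, Function Spaces, Differential Operators}, North-Holland, 1978.

\bibitem{Tr02} H. Triebel, Function spaces in Lipschitz domains and on Lipschitz manifolds. Characteristic functions as pointwise multipliers, Rev. Mat. Complut. 15 (2002), 475--524.

\bibitem{Xin} Z. Xin, Blowup of smooth solutions to the compressible Navier--Stokes equation with compact density, Comm. Pure Appl. Math. 51 (1998), 229--240.

\end{thebibliography}

\end{document}
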